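\documentclass[11pt,a4paper]{article}
\usepackage{enumerate,amsthm,amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\baselinestretch}{1.12}

\begin{document}

\begin{center}
{\LARGE\bf Disjoint Compatible Geometric Matchings:\\[0.5ex] A Complete Characterisation}\\[3ex]
Claude. Autonomous unpublished manuscript\\[4ex]

\begin{minipage}{12.5cm}
\small
\textbf{Abstract:}
We determine which non-crossing geometric perfect matchings have an edge-disjoint compatible perfect matching. Ishaque, Souvaine and T\'oth proved that every matching with an even number of edges has one. This fails for an odd number of edges, where the exceptions were understood only for points in convex position. We prove that a perfect matching with $n$ edges is an exception if and only if $n$ is odd and there are $(n+1)/2$ of its edges such that no endpoint of one sees an endpoint of another. Consequently, crossings are never the obstruction: if the endpoints can be paired by new segments that avoid the given matching, then they can be paired by such segments that also avoid each other. It follows that one can decide in $O(n^2)$ time whether $n$ disjoint segments can be completed to a family of disjoint simple polygons. The proof is a self-contained planar version of Edmonds' blossom search.
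\end{minipage}
\end{center}

\section{Introduction}

All point sets in this paper are finite and have no three points on a line. A \emph{geometric graph} has such a set as its vertices and has straight segments as its edges. It is \emph{non-crossing} if its edges meet only in shared endpoints. Two non-crossing graphs on the same vertices are \emph{compatible} if no edge of one crosses an edge of the other, and \emph{disjoint} if they share no edge. By a \emph{matching} we mean a non-crossing one; when crossings are permitted we speak of a \emph{graph-theoretic} matching.

Call a perfect matching $M$ \emph{isolated} if no perfect matching is disjoint from and compatible with $M$. Equivalently, the segments of $M$ cannot be completed, without new vertices, to a family of pairwise disjoint simple polygons. Aichholzer et al.~\cite{Compatible} conjectured that a perfect matching with an even number of edges is never isolated, and Ishaque, Souvaine and T\'oth~\cite{IST} proved this. Here we determine all isolated matchings.

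Let $G(M)$ be the graph on $V(M)$ in which $u$ and $v$ are adjacent if the segment $uv$ is not an edge of $M$ and crosses no edge of $M$. Thus $M$ is isolated exactly when $G(M)$ has no non-crossing perfect matching. The following examples appear in \cite{Compatible}. Take $m$ long blue segments that very nearly cut a convex region into $m+1$ cells, and hide a short red segment in each cell. The red endpoints are independent in $G(M)$ and outnumber the blue endpoints, so $M$ is isolated. Our main result says that this count is the only obstruction.

\begin{theorem}
\label{thm:Main}
The following are equivalent for a perfect matching $M$ with $n$ edges:
\begin{enumerate}[\rm(a)]
\item $M$ is isolated;
\item $G(M)$ has no graph-theoretic perfect matching;
\item $n$ is odd, and $M$ has $(n+1)/2$ edges whose $n+1$ endpoints are independent in $G(M)$.
\end{enumerate}
\end{theorem}

Clearly (c) implies (b), and (b) implies (a). The content of the theorem is that (a) implies (c). The even case is the theorem of \cite{IST}; we do not use that theorem, and so obtain a new proof of it. The equivalence of (a) and (b) shows that the relaxation with crossings studied in \cite{Compatible} has the same answer as the original problem on every input.

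Call the edges in (c) \emph{red} and the other edges \emph{blue}. The next theorem shows that every isolated matching has the cell structure of the examples above, and that isolated matchings can be recognised efficiently.

\begin{theorem}
\label{thm:Recognise}
If $M$ is isolated, then its set of red edges is unique. Extending the blue edges in any order produces $(n+1)/2$ convex cells, each containing exactly one red edge. Whether a given perfect matching with $n$ edges is isolated can be decided in $O(n^2)$ time.
\end{theorem}

To prove Theorem~\ref{thm:Main}, we grow an alternating tree from a largest non-crossing matching in $G(M)$, using only edges that cross nothing drawn so far. Such a search might be blocked by its own edges. An angle count, proved in Section~\ref{sec:Tools}, limits how this can happen. In Section~\ref{sec:Search} we steer the search so that it can stop only after splitting the vertices into $n+1$ red and $n-1$ blue ones. In Section~\ref{sec:Red} an exchange argument shows that the red vertices are independent in all of $G(M)$. Theorem~\ref{thm:Recognise} is proved in Section~\ref{sec:Recognise}.

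\subsection{Related Work}

The approach proposed in \cite{Compatible} is to fix a convex subdivision by extending the segments, and then to match the vertices within cells. Its strongest form, the Two Trees Conjecture, was refuted by Al-Jubeh et al.~\cite{AlJubeh}. Ishaque et al.~\cite{IST} succeeded by continuously deforming the subdivision until its dual graph contains two edge-disjoint spanning trees. For points in convex position, Aichholzer, Asinowski and Miltzow~\cite{AAM} described and counted the isolated matchings, and we borrow the term from them. To our knowledge, neither a characterisation nor a polynomial-time test was known for general point sets.

Two neighbouring problems are intractable. Akitaya et al.~\cite{Akitaya} proved that it is NP-complete to decide whether disjoint segments can be completed to a \emph{single} simple polygon, as conjectured by Rappaport~\cite{Rappaport}. Pilz et al.~\cite{Pilz} proved that it is NP-complete to decide whether a simple \emph{polygon} has a disjoint compatible perfect matching. Thus the existence of such a matching is easy to decide for $1$-regular graphs, by Theorem~\ref{thm:Recognise}, and hard for $2$-regular graphs.

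Alternating trees and blossoms are due to Edmonds~\cite{Edmonds}. Our angle count is related to the count of convex cells that Pilz et al.~\cite{Pilz} use to bound the size of maximal compatible matchings.

\section{Tools}
\label{sec:Tools}

Fix a perfect matching $M$ with $n$ edges. Write $V:=V(M)$ and $G:=G(M)$, and let $v'$ denote the partner of a vertex $v$ in $M$. Fix a triangle $B$ that contains $V$ in its interior and has no corner on a line through two vertices.

\subsection{Maps}

A \emph{map} consists of a non-crossing geometric graph $\Gamma\supseteq M$ on $V$, the three sides of $B$, and a sequence of \emph{rays}. A ray is a segment that starts at a vertex and stops at the first point where it meets an edge, a side of $B$, or an earlier ray. We require that this point is neither a vertex nor a corner of $B$. For example, the \emph{extension at $v$} of an edge $uv$ is the ray that starts at $v$ and points away from $u$. Edges, rays and sides of $B$ are called \emph{walls}. Every ray ends in the relative interior of a wall transversal to it. One of the two sides of an edge is \emph{hit} if a ray arrives from that side and ends on the edge.

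A \emph{diagonal} is a segment between two vertices whose relative interior meets no wall. Every diagonal is an edge of $G$, and adding it to $\Gamma$ gives another map. We will use the following observation:
\begin{equation}
\label{eq:Segment}
\text{a segment between two vertices that crosses no wall is an edge or a diagonal.}
\end{equation}
Indeed, suppose that it is not an edge. It contains no third vertex. No ray runs along it, since the wall on which that ray ends would cross it. For the same reason, no ray ends on it.

The walls cut the interior of $B$ into \emph{faces}. A \emph{node} is a vertex, the end of a ray, or a corner of $B$. A \emph{corner} of the map is an angular sector inside $B$ between consecutive walls at a node. A corner of angle $\alpha$ has \emph{weight} $1-\alpha/\pi$, and is \emph{reflex} if $\alpha>\pi$. The following facts are immediate.
\begin{enumerate}[(W1)]
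\item The corners of a convex polygon have total weight $2$.
\item The corners at a vertex incident with $d$ walls have total weight $d-2$.
\item The corners at a node where $j$ rays end have total weight $j$, and none is reflex.
\end{enumerate}

\subsection{Counting Angles}

For a connected non-crossing graph $K$, let $\widehat K$ be the complement of its unbounded face.

A \emph{labelling} of a map is a partition of $V$ into sets $D$, $X$ and $C$, together with connected induced subgraphs $K_1,\dots,K_k$ of $\Gamma$, called \emph{parts}, whose vertex sets partition $D$. Let $\Omega$ be the interior of $B$ minus $\widehat K_1\cup\dots\cup\widehat K_k$. A segment \emph{lies in $\Omega$} if its relative interior does. The labelling is \emph{closed} if the following hold.
\begin{enumerate}[(L1)]
\item The sets $\widehat K_i$ are pairwise disjoint and contain no vertex of $X$. Every edge between two parts belongs to $M$.
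\item Exactly one ray starts at each $b\in X$, namely the extension of $b'b$. Every edge at $b$ other than $bb'$ has its other end in $D$.
\item Every vertex of $C$ has at most one neighbour in $D$.
\item No diagonal in $\Omega$ joins a vertex of $D$ to a vertex of $D\cup C$.
\end{enumerate}
Here edges, neighbours and degrees refer to $\Gamma$. A \emph{spoke} is an edge between $D$ and $X$ that is not in $M$. An \emph{exit} is a pair $(v,vu)$, where $v\in D$ and $vu$ is an edge that lies in $\Omega$ and is not a spoke. So an edge between two parts gives two exits. The \emph{credit} of the labelling is the sum of:
\begin{itemize}
\item $2$ for each edge of $M$ between $D$ and $X$;
\item $2$ for each hit side, facing $\Omega$, of an edge with both ends in $D$;
\item $1$ for each edge in $\Omega$ between $D$ and $C$ that has a hit side, or whose end in $C$ is incident with no other wall.
\end{itemize}

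\begin{lemma}
\label{lem:Count}
Consider a closed labelling with $k$ parts, $\ell$ exits and credit $\gamma$. Let $\varepsilon$ be the number of rays that do not start in $X$. Let $\delta:=1$ if some vertex of $C\cap\Omega$ has degree at least two or has no neighbour in $D$, and let $\delta:=0$ otherwise. Then
$$2k-\ell+\gamma\;\leq\;|X|+2+\varepsilon-2\delta .$$
\end{lemma}

\begin{proof}
Let $\sigma$ be the number of spokes, $x$ the number of edges of $M$ between $D$ and $X$, $e$ the number of edges between different parts, and $c$ the number of edges in $\Omega$ between $D$ and $C$. By (L1), all of these edges lie in $\Omega$, so $\ell=x+2e+c$. Write $\gamma=2x+2h+c_1$, according to the three kinds of credit.

First we refine the map. Split each reflex corner in $\Omega$ at a vertex of $D$ into two corners of angle at most $\pi$ by a new ray. Say this takes $\rho$ rays. Next consider each edge $vu$ in $\Omega$ with $v\in D$ and $u\in C$. If $vu$ has a side that is not hit in the original map, and the corner at $u$ on that side is reflex, then draw the extension of $vu$ at $u$. From now on, faces and corners are those of the refined map. Property (L4) still holds, and every reflex corner in $\Omega$ is at a vertex of $C$.

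Let $\mathcal F$ be the set of faces in $\Omega$ that have a corner at a vertex of $D$. We claim that every $f\in\mathcal F$ is convex. Otherwise $f$ has a reflex corner. Take a shortest path within $f$ from a corner at some $v\in D$ to a nearest reflex corner. Shortest paths bend only at reflex corners, so this path is a segment $vu$ with $u\in C$. By \eqref{eq:Segment} and (L4), it runs along a side of an edge. That side is not hit, so its corner at $u$ is not reflex after the refinement. This contradiction proves the claim.

By \eqref{eq:Segment} and (L4) again, if distinct vertices $v\in D$ and $u\in D\cup C$ lie on a face $f\in\mathcal F$, then $vu$ is an edge whose side towards $f$ is not hit. This has two consequences. First, a corner of a face of $\mathcal F$ at a vertex $u\in C$ lies next to the unique edge from $u$ to $D$, on a side that is not hit. Second, no face of $\mathcal F$ has three vertices of $D$. Such a face would be a triangle of $\Gamma$. It cannot belong to one part, since it lies in $\Omega$. It cannot meet two parts, since two of its edges would then belong to $M$.

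Let $W$ be the total weight of those corners of faces of $\mathcal F$ that are not at vertices of $D$. We bound $W$ from both sides.

\smallskip\noindent\emph{Lower bound.}
Let $L$ be the number of sides, facing $\Omega$, of edges of the parts. Let $a$ be the number of corners in $\Omega$ at vertices of $D$. Each wall that leaves a part into $\Omega$ adds a corner, so $a\geq L+\sigma+\ell+\rho$. The unbounded face of a connected graph with a boundary walk of length $j$ has angle sum $(j+2)\pi$; this includes a single vertex, with $j=0$. Hence these $a$ corners have total weight $a-L-2k$.

Each face of $\mathcal F$ has one or two of these corners. If it has two, then it contains an entire side of an edge within $D$, and at most $L+2e-h$ such sides are not hit. Thus $|\mathcal F|\geq a-L-2e+h$. By (W1),
\begin{equation}
\label{eq:Lower}
W=2|\mathcal F|-(a-L-2k)\;\geq\;2k+\sigma+\rho+\ell-4e+2h .
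\end{equation}

\smallskip\noindent\emph{Upper bound.}
By (L2) and (W2), the corners at $X$ have total weight $\sigma$. The corners of $B$ have total weight $2$. By (W3), the corners at ends of rays have total weight equal to the number of rays. None of these corners has negative weight.

It remains to consider the $c$ vertices $u\in C\cap\Omega$ that have a neighbour $v\in D$. Define the \emph{cost} of $u$ to be the weight of its corners in faces of $\mathcal F$, plus $1$ if we drew a ray at $u$. A side of $vu$ that was hit in the original map contributes nothing. Any other side contributes at most $1$: either a corner of weight less than $1$, or a ray and a corner of weight $0$. If $u$ was incident with no other wall, then both sides share one ray and the cost is $1$. So the total cost is at most $2c-c_1$. This proves the following inequality when $\delta=0$:
\begin{equation}
\label{eq:Upper}
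W\;\leq\;\sigma+2+(|X|+\varepsilon+\rho)+(2c-c_1)-2\delta .
\end{equation}

Now suppose that $\delta=1$, as witnessed by a vertex $u$. Faces of $\mathcal F$ could fill the whole angle at $u$ only by two corners of angle $\pi$ next to an edge from $u$ to $D$. This is impossible for our $u$. Hence the union $U$ of the faces in $\Omega$ that are not in $\mathcal F$ is non-empty.

Let $z$ be a corner, of angle $\alpha<\pi$, of the convex hull of the closure of $U$. Then $z$ is a node and $z\notin D$. We show that the bound above overestimates the contribution of $z$ by at least $1-\alpha/\pi$. If $z\notin C$, then we counted a corner at $z$ that lies in $U$, and its weight is at least $1-\alpha/\pi$. If $z\in C$, then faces of $\mathcal F$ fill an angle of at least $2\pi-\alpha$ at $z$. So $z$ has two corners in such faces, as well as a corner in $U$. Thus its edge to $D$ earns no credit, and we allowed it a cost of $2$. Its actual cost is at most $\alpha/\pi+1$. By (W1), these savings add up to at least $2$, which proves \eqref{eq:Upper}.

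Since $\ell-4e-2c=2x-\ell$, the lemma follows from \eqref{eq:Lower} and \eqref{eq:Upper}.
\end{proof}

\subsection{Factor-Critical Graphs}

An abstract graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a graph-theoretic perfect matching. A single vertex is factor-critical. Any other factor-critical graph is connected, and has at least three vertices and minimum degree at least two. We use the following standard fact, which underlies Edmonds' algorithm~\cite{Edmonds}: if an odd number of vertex-disjoint factor-critical graphs are arranged cyclically, and each is joined to the next by an edge, then the result is factor-critical.

\section{Alternating Trees}
\label{sec:Search}

In this section and the next, $M$ is isolated. Call a non-crossing matching in $G$ \emph{optimal} if it has the maximum number of edges. An optimal matching leaves at least two vertices \emph{exposed}, that is, uncovered.

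A \emph{blossom} is a geometric graph $K$ on at least three vertices of $V$ such that $K-E(M)$ is factor-critical, and for some optimal matching $N$:
\begin{itemize}
\item $M\cup N\cup K$ is non-crossing, and
\item $N$ leaves one vertex of $K$ exposed and covers the others by edges of $K$.
\end{itemize}
We call $N$ a \emph{witness} for $K$.

Suppose that the vertices are coloured red and blue. A \emph{red--blue forest} is a non-crossing spanning forest in $G$, in which every edge has a red end and a blue end, and every blue vertex has degree two. This section proves the following lemma.

\begin{lemma}
\label{lem:Forest}
If $M$ is isolated, then there is no blossom. Moreover, $V$ can be coloured with $n+1$ red and $n-1$ blue vertices, so that both ends of each edge of $M$ have the same colour and a red--blue forest exists.
\end{lemma}

If there is a blossom, then fix a blossom $T$ for which $\widehat T$ has maximum area. Otherwise let $T$ be the empty graph, for which every optimal matching counts as a witness.

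\subsection{States}

A \emph{state} consists of a witness $N$ for $T$, a sequence
$$K_1,\;b_2,\;K_2,\;\dots,\;b_k,\;K_k$$
of graphs $K_i$ and vertices $b_i$, all vertex-disjoint from each other and from $T$, and a map with graph $\Gamma$. We label the map by taking the $K_i$ as its parts and $X:=\{b_2,\dots,b_k\}$, with all other vertices in $C$. A state must satisfy four conditions, of which the first three are as follows.
\begin{enumerate}[(S1)]
\item Each $K_i-E(M)$ is factor-critical. All vertices of $K_i$ except one, its \emph{base}, are covered by edges of $N$ that belong to $K_i$. The base of $K_1$ is exposed. For $i\geq2$, the base of $K_i$ is matched by $N$ with $b_i$, and $b_i$ is joined by an edge of $G$, its \emph{link}, to a vertex of some $K_j$ with $j<i$. We call $K_j$ the \emph{parent} of $K_i$.
\item $\Gamma$ is the union of $M$, $N$, $T$, the parts and the links, and each part is an induced subgraph of $\Gamma$. The rays are the extensions of $b_i'b_i$ at $b_i$, for $i=2,\dots,k$ in this order. The ray of $b_i$ ends on a side of $B$, on an edge of $M\cup N\cup T$, or on a part, link or ray of index less than $i$.
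\item The sets $\widehat K_i$ are pairwise disjoint and contain no vertex of $X$.
\end{enumerate}
These conditions imply (L1)--(L3). The spokes are the links and the edges of $N$ at $X$, so every exit is along an edge of $M$.

For each $v\in D$ there is an optimal matching $N_v\subseteq\Gamma$ that exposes $v$ and agrees with $N$ on $C$. To obtain it, follow parents from the part containing $v$ to $K_1$. Match each $b_i$ on this route by its link, and rematch the parts on the route using factor-criticality. The matching $N_v$ is a witness for $T$. It also shows that \emph{every part with more than one vertex is a blossom}.

We want the left side of Lemma~\ref{lem:Count} to be at least $k$. A part with one vertex has one exit, but a larger part may have many, and these must be offset by credit. The fourth condition serves this purpose.

Let $(v,vv')$ be an exit of a part $K_i$ with more than one vertex. The edge $vv'$ divides a corner of the unbounded face of $K_i$ into two sectors, at least one of which has angle less than $\pi$. When the part is created we choose one such sector, and call it the \emph{notch} at $v$. It is bounded by $vv'$ and by an edge $vw$ of $K_i$. The notch \emph{contains} the edges that leave $v$ through its interior. It is \emph{exempt} if it contains the edge of $N$ from the base of $K_i$ to $b_i$. It is \emph{paid by} $b_j$ if at least one of the following holds:
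\begin{enumerate}[(P1)]
\item $v'=b_j$;
\item the ray of $b_j$ hits the side of $vv'$ or of $vw$ that faces the notch;
\item the notch contains the link of $b_j$, and $b_j'\in V(K_i)$.
\end{enumerate}
The fourth condition is:
\begin{enumerate}
\item[(S4)] If a notch that is not exempt contains the link of $b_j$, then it is paid by some $b_m$ with $m\leq j$.
\end{enumerate}

States exist: take a witness $N$ for $T$, let $k=1$, and let $K_1$ be an exposed vertex outside $T$. The \emph{profile} of a state is the sequence of areas of $\widehat K_1,\dots,\widehat K_k$. We order profiles lexicographically, with a proper prefix being smaller. There are finitely many states, so we may fix one with \emph{maximum profile}. We show that its labelling is closed and has enough credit.

\subsection{A Maximum State}

\begin{lemma}
\label{lem:Merge}
No diagonal in $\Omega$ joins two vertices of $D$.
\end{lemma}

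\begin{proof}
Suppose that $yz$ is such a diagonal. Let $K_i$ be the lowest common ancestor of the parts containing $y$ and $z$. Consider the parts and the vertices of $X$ on the path between these two parts in the alternating tree. Let $K$ be the subgraph of $\Gamma+yz$ induced by all their vertices. Then $K-E(M)$ is factor-critical, and $N$ matches all of $K$ internally, except for the base of $K_i$. The graph $K$ contains $K_i$ and a cycle through $yz$. Since $yz$ lies in $\Omega$, the area of $\widehat K$ exceeds that of $\widehat K_i$.

Replace the sequence by $K_1,b_2,\dots,K_{i-1},b_i,K$. Delete the rays of all $b_j$ with $j>i$, and all edges no longer called for by (S2). Each surviving ray ends on a surviving wall, so it is unchanged. Thus (S1) and (S2) hold. No surviving link is incident with $K$, so (S4) holds for the notches of $K$, however they are chosen. It also holds for the other notches, since a surviving link has index at most $i$, and payments to these notches by $b_2,\dots,b_i$ are unaffected.

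It remains to consider (S3), which is trivial if $i=1$. Otherwise, $K$ lies in the unbounded face of each $K_j$ with $j<i$. The parts $K_1,\dots,K_{i-1}$ and the vertices $b_2,\dots,b_i$, with the spokes among them, form a connected graph disjoint from $K$. This graph lies in one face of $K$. If that face is unbounded, then (S3) holds, and we have a state with a larger profile.

If that face is bounded, then $\widehat K$ has larger area than $\widehat K_1$. Let $v$ be the base of $K$. The matching $N_v$ and the one-term sequence $K$, with no rays, form a state with a larger profile. Both cases contradict our choice of state.
\end{proof}

\begin{lemma}
\label{lem:Grow}
Let $yz$ be a diagonal in $\Omega$ with $y\in D$ and $z\in C$. Then $z$ is covered by $N$ and is not in $T$. Extend the sequence by $b_{k+1}:=z$, with link $yz$ and with its ray, and by the part $K_{k+1}$ consisting of the vertex matched with $z$ by $N$. Then {\rm(S1)--(S3)} hold, and {\rm(S4)} fails for $j=k+1$.
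\end{lemma}

\begin{proof}
Suppose that $z$ is exposed or belongs to $T$. Take $N_y$, and if $z$ belongs to $T$, rematch $T$ so that $z$ is exposed. This is an optimal matching contained in $\Gamma$. Adding $yz$ gives a larger non-crossing matching in $G$, a contradiction.

So $z$ is matched with a vertex of $C$, and neither belongs to $T$. Both lie in $\Omega$, since $yz$ lies in $\Omega$ and the edge of $N$ at $z$ meets no part. Hence the extended sequence satisfies (S1)--(S3), and (S4) still holds for $j\leq k$. Its profile is larger, so it is not a state. Thus (S4) fails for $j=k+1$.
\end{proof}

\begin{lemma}
\label{lem:Notch}
Every notch is exempt or paid, and the labelling is closed.
\end{lemma}

\begin{proof}
Suppose that the notch at a vertex $v$ of $K_i$, bounded by $vv'$ and $vw$, is neither exempt nor paid. By (S4) it contains no link, so no wall leaves $v$ through its interior.

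We define a triangle $\Delta$ with apex $v$. If the triangle $v'vw$ has no vertex in its interior, then let $\Delta$ be this triangle. Otherwise, sweep a generic line, almost parallel to $v'w$, away from $v$ until it first meets a vertex $z$ inside $v'vw$. Let $\Delta$ be the triangle that it cuts off. In both cases, call the side of $\Delta$ opposite $v$ its \emph{far side}.

No wall meets the interior of $\Delta$. Indeed, an edge that does so has no endpoint there, and cannot both enter and leave through the far side. So it would cross $vv'$ or $vw$, or leave $v$ through the notch. If some ray meets the interior of $\Delta$, then the earliest such ray enters through the far side and ends on $vv'$ or $vw$. The notch would then be paid by (P2). It follows that the interior of $\Delta$ lies in one face, and this face is in $\Omega$.

First suppose that $z$ exists. Then $vz$ is a diagonal in $\Omega$. The edge $zz'$ does not enter $\Delta$ and is not parallel to the far side, so its extension at $z$ does enter $\Delta$. Hence $z\notin X$. By Lemma~\ref{lem:Merge}, $z\in C$. Extend the sequence by the link $vz$ as in Lemma~\ref{lem:Grow}. The only notch containing this link is the one at $v$. The new ray crosses $\Delta$ and pays for that notch by (P2). So (S4) holds, contradicting Lemma~\ref{lem:Grow}.

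Now suppose that $\Delta=v'vw$. Since (P1) fails, $v'\notin X$. So $wv'$ is neither a spoke nor an edge of $M$, and hence is not an edge of $\Gamma$. It crosses no wall, so by \eqref{eq:Segment} it is a diagonal in $\Omega$. By Lemma~\ref{lem:Merge}, $v'\in C$. Extend the sequence by the link $wv'$. The partner of $v'$ in $M$ is the vertex $v$ of $K_i$. So if a notch at $w$ contains this link, then that notch is paid by (P3). Again (S4) holds, contradicting Lemma~\ref{lem:Grow}.

Thus every notch is exempt or paid. No extension of the sequence can now violate (S4), so by Lemma~\ref{lem:Grow} no diagonal in $\Omega$ joins $D$ to $C$. Together with Lemma~\ref{lem:Merge}, this gives (L4).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Forest}]
We first show that $\gamma\geq\ell-k$. A part with one vertex has one exit, and every other part has at most one exempt notch. So at least $\ell-k$ notches are paid. Each takes one unit of credit, using the first of (P1), (P2), (P3) that applies to it.

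Under (P1) or (P3), the notch takes a unit from the edge $b_jb_j'$, which joins $X$ to $D$ and has credit $2$. This edge is used at most once under (P1), and at most once under (P3) since $b_j$ has one link. Under (P2), the notch takes a unit from the hit side. If that edge has both ends in $D$, then the side has credit $2$ and is used only by the notches at its two ends. Otherwise the edge is $vv'$ with $v'\in C$; it has credit $1$ and is used only by the notch at $v$. Hence $\gamma\geq\ell-k$.

Now apply Lemma~\ref{lem:Count} with $|X|=k-1$ and $\varepsilon=0$. We obtain
\begin{equation}
\label{eq:Tight}
k\;\leq\;2k-\ell+\gamma\;\leq\;k+1-2\delta ,
\end{equation}
so $\delta=0$.

Suppose that $T$ is not empty. It is connected and disjoint from each $K_i$. It does not lie in a bounded face of $K_i$, since $K_i$ would then be a blossom of larger area. So the vertices of $T$ lie in $C\cap\Omega$. They have degree at least two, contradicting $\delta=0$. Therefore there is no blossom.

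In particular, every part is a single vertex. Thus $\ell=k$ and $C\subseteq\Omega$, and \eqref{eq:Tight} gives $\gamma\leq1$. Since $\delta=0$, each vertex of $C$ has degree one and has a neighbour in $D$, and so contributes $1$ to $\gamma$. The set $C$ is not empty, since $N$ exposes a second vertex. Hence $|C|=1$, and no edge of $M$ joins $D$ to $X$.

Colour $D\cup C$ red and $X$ blue. Both ends of each edge of $M$ have the same colour. There are $k+1$ red and $k-1$ blue vertices, so $k=n$. The spokes form a tree on $D\cup X$ in which each vertex of $X$ has degree two. Together with the one vertex of $C$, this is a red--blue forest.
\end{proof}

The red vertices are paired by $M$, so $n+1$ is even. At this point the theorem of \cite{IST} has been reproved.

\section{Visibility Between Red Vertices}
\label{sec:Red}

Fix the colouring from Lemma~\ref{lem:Forest}. It remains to show that no edge of $G$ has two red ends.

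\begin{lemma}
\label{lem:Blocked}
Every edge of $G$ with two red ends crosses every red--blue forest.
\end{lemma}

\begin{proof}
A red--blue forest $F$ has $2n$ vertices and $2(n-1)$ edges, so it consists of two trees. Root each tree at any red vertex, and match each blue vertex with its only child. This matching exposes just the two roots, and is therefore optimal.

Suppose that an edge $pq$ of $G$ has red ends and crosses no edge of $F$. If $p$ and $q$ are in different trees, take them as the roots. Adding $pq$ gives a non-crossing perfect matching in $G$, although $M$ is isolated. If they are in the same tree, take $p$ as its root. Then $pq$ and the path from $p$ to $q$ form an odd cycle, in which $p$ is exposed and the other vertices are matched along the cycle. This cycle is a blossom, contradicting Lemma~\ref{lem:Forest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
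Let $M$ be isolated. By Lemma~\ref{lem:Forest}, statement (c) holds unless some edge $pq$ of $G$ has two red ends. Suppose that there is such an edge. The idea is to push the forest off $pq$, starting from $p$.

By Lemma~\ref{lem:Blocked}, each red--blue forest $F$ crosses $pq$. Let $\xi$ be the crossing nearest to $p$. Say $\xi$ lies on the edge $rb$ of $F$, with $r$ red and $b$ blue. Let $C$ be the vertex set of the component of $F-rb$ that contains $b$. Choose $F$ so that $\xi$ is as far from $p$ as possible, and subject to this, so that $|C|$ is minimum.

In the tree induced by $C$, the vertex $b$ has degree one and every other blue vertex has degree two. So $C$ has equally many red and blue vertices. Let $D$ and $X$ be the sets of red and of blue vertices outside $C$. Then
$$|D|=|X|+2 .$$

Consider the map with graph $M\cup F$ whose first ray is the segment $p\xi$, and whose other rays are the extensions of $x'x$ at $x$, for $x\in X$. Label it by $D$, $X$ and $C$, with each vertex of $D$ as a part. Edges of $M$ join equal colours, edges of $F$ join different colours, and $rb$ is the only edge of $F$ that leaves $C$. Hence (L1)--(L3) hold.

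To check (L4), let $yz$ be a diagonal with $y\in D$ and $z\in D\cup C$. By Lemma~\ref{lem:Blocked}, $z$ is blue, so $z\in C$. Let $f$ be the first edge on the path in $F$ from $z$ to $r$. Deleting $f$ detaches a subtree that contains $z$ and whose vertex set $S$ is contained in $C$. Since $y\notin C$, the graph $F':=F-f+yz$ is a red--blue forest. As $yz$ is a diagonal, it does not meet the closed segment $p\xi$, except possibly at $p$.

If $z=b$, then $f=rb$, and every crossing of $F'$ with $pq$ is farther from $p$ than $\xi$. If $z\neq b$, then $\xi$ is still the nearest crossing, and the component of $F'-rb$ that contains $b$ has vertex set $C\setminus S$. Both cases contradict the choice of $F$. So the labelling is closed.

Now apply Lemma~\ref{lem:Count}. We have $k=|D|$. Each vertex of $D$ has an exit along $M$, and the only other exit is $(r,rb)$, so $\ell=|D|+1$. The ray $p\xi$ hits a side of $rb$, so $\gamma\geq1$. Also $\varepsilon=1$, and $\delta=1$ since $b$ has degree three. Thus
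$$|D|\;\leq\;2k-\ell+\gamma\;\leq\;|X|+1 ,$$
which is a contradiction. Hence (a) implies (c).
\end{proof}

\section{Recognising Isolated Matchings}
\label{sec:Recognise}

A \emph{full extension} is a map with graph $M$ whose rays are the extensions of all edges of $M$ at both ends, drawn in any order. It has no reflex corner, so its faces are convex. Its corners have total weight $2n+2$, so it has $n+1$ faces. Each vertex lies on exactly two of them.

\begin{lemma}
\label{lem:Cells}
Suppose that a set of red edges satisfies Theorem~\ref{thm:Main}(c). Then each face of each full extension has exactly two red vertices, and they are the ends of a red edge. No ray ends on a red edge.
\end{lemma}

\begin{proof}
Two vertices on one face are adjacent in $G$ or in $M$. So a face has at most two red vertices, and if it has two then they are joined by a red edge. There are $2(n+1)$ incidences between red vertices and the $n+1$ faces, so every face has two. In particular, both faces at a red vertex contain its entire edge on their boundaries. Hence neither side of this edge is hit.
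\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Recognise}]
Let $M$ be isolated. Extending its $(n-1)/2$ blue edges, with the red edges present, and then extending the red edges gives a full extension. By Lemma~\ref{lem:Cells}, no blue ray is stopped by a red edge. So the blue edges and rays form $(n+1)/2$ convex cells, and each red edge lies within one of them. Each cell contains a face of the full extension, and hence a red edge. There are as many red edges as cells, so each cell contains exactly one.

For uniqueness and recognition, we use a spanning tree that also appears in \cite{Compatible}. Let $M$ be any perfect matching. We may assume that no edge of $M$ and no side of $B$ is vertical. First draw the extensions at all right endpoints. The leftmost point of a face is at a corner of angle less than $\pi$ whose two walls both lead to the right. At this stage the only such corner is the leftmost corner of $B$, so there is just one face.

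Now draw the extensions at the $n$ left endpoints. We end with $n+1$ faces, so each of these rays splits a face in two. Let $H$ be the graph on the faces that has one edge for each left endpoint, joining the two faces at that endpoint. Each ray splits a vertex of this graph into two adjacent vertices, so $H$ is a tree.

By Lemma~\ref{lem:Cells}, if a set of red edges satisfies Theorem~\ref{thm:Main}(c), then each face has exactly one red left endpoint. So these endpoints form a graph-theoretic perfect matching of $H$. A tree has at most one such matching, which proves uniqueness.

This also gives the algorithm. Construct $H$, which takes $O(n)$ time per ray, and test it for a perfect matching. If there is none, then $M$ is not isolated. Otherwise the matching selects $(n+1)/2$ edges of $M$. By Theorem~\ref{thm:Main}, $M$ is isolated if and only if their endpoints are independent in $G$. The graph $G$ can be constructed in $O(n^2)$ time~\cite{Welzl}.
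\end{proof}

When $M$ is isolated, the algorithm returns the red edges as a certificate. When $M$ is not isolated, it does not construct a disjoint compatible perfect matching. The improvement steps in Sections~\ref{sec:Search} and~\ref{sec:Red} can be turned into a finite procedure that finds one, but Lemma~\ref{lem:Merge} discards part of the tree, and we have no polynomial bound on the number of steps. We leave open whether such a matching can be constructed in polynomial time for odd $n$.

\end{document}
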